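\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calX}{\mathscr{X}}
\newcommand{\calW}{\mathscr{W}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Hdg}{\mathrm{Hdg}}
\newcommand{\Gr}{\mathrm{Gr}}

\begin{document}
\title{Gushel--Mukai fourfolds of discriminant $4$ modulo $16$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every smooth complex Gushel--Mukai fourfold of discriminant $d\equiv4\pmod{16}$ has an integral decomposition of the diagonal. If its lattice of Hodge classes has rank three, we show that it is $p$-retract rational for every prime $p$. No associated $K3$ surface is needed. The proof constructs a secant law on the fourfold, similar to that of a cubic hypersurface, and determines the parity of the number of secants of a rational surface.
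\end{abstract}

\maketitle

\section{Introduction}
A stably rational smooth projective variety has universally trivial $\CH_0$ group, or equivalently an integral Chow decomposition of the diagonal. For Fano fourfolds whose middle cohomology is of $K3$ type, one would like to read this property from the lattice of Hodge classes. Voisin \cite{voisin} proved that it holds for special cubic fourfolds of discriminant not divisible by $4$. In this paper we treat a residue class of discriminants which are divisible by $4$, for a second family of such fourfolds.

A \textit{Gushel--Mukai fourfold}, or GM fourfold, is a smooth fourfold $X$ over $\C$ which is cut out of the cone over $\Gr(2,5)\subset\PP^9$ by a $\PP^8$ and a quadric. The Schubert classes span a primitive sublattice of rank two in
$$
\Hdg^4(X)=\HH^4(X,\Z)\cap\HH^{2,2}(X).
$$
Following \cite{dim}, we say that $X$ has \textit{discriminant $d$} if this sublattice lies in a primitive sublattice of $\Hdg^4(X)$ of rank three and discriminant $d$. Such fourfolds form a nonempty divisor in the moduli space for every $d\geq12$ divisible by $4$. We will use the following notion of Merkurjev \cite{merkurjev}.

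\begin{defn}\label{defn retract}
Let $p$ be a prime. A smooth variety $X$ is \textit{$p$-retract rational} if there is a smooth morphism $M\to X$ from a rational variety whose generic fiber has a closed point of degree prime to $p$.
\end{defn}

By the moving lemma for zero-cycles, such points are then dense in the generic fiber. In particular this is a birational property. Our main results are the following.

\begin{thm}\label{thm retract}
Let $X$ be a GM fourfold such that $\Hdg^4(X)$ has rank three and discriminant $d\equiv4\pmod{16}$. Then $X$ is $p$-retract rational for every prime $p$.
\end{thm}

\begin{thm}\label{thm diagonal}
Every GM fourfold of discriminant $d\equiv4\pmod{16}$ has an integral Chow decomposition of the diagonal.
\end{thm}

The first case is $d=20$, where Hoff and Staglian\`o \cite{hs} proved rationality. To our knowledge, neither statement appears in the literature for the larger values of $d$. The theorems cover all discriminants divisible by $4$ for which there is an associated $K3$ surface in the sense of \cite{dim}, namely those for which every prime factor of $d/4$ is congruent to $1$ modulo $4$. These have density zero in our residue class, which also contains $36$, $84$, $132$ and so on. For obstructions to the rationality of GM fourfolds we refer to \cite{bmp} and \cite{fay}.

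Our model is the secant map of a cubic fourfold, which sends two points to the third point on their line. Hassett and Tschinkel \cite{ht} restricted it to the symmetric square of a rational surface to obtain unirational parametrizations. The parity of the resulting degree is the key point in \cite{voisin} and in the recent work \cite{odd} on parametrizations of odd degree. A GM fourfold is cut out by quadrics, so there is no third point. However, two general points of $X$ lie on a quartic del Pezzo surface, and these surfaces are parametrized by $\PP^4$. Under our hypothesis this family has a rational section. The plane through the two points and the section cuts out a fourth point, which gives a rational map
$$
\mu:X^{[2]}\dashrightarrow X.
$$
The section also provides a rational surface $\Sigma\subset X$. We show that either the section has odd degree over $X$, or a fiber of $\mu$ has odd intersection number with the variety of pairs of points of $\Sigma$. The congruence modulo $16$ enters here. Since the intersection may be far from transversal, we need a way to parametrize points which is not affected by blow-ups.

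Section 2 describes two fibrations attached to $X$. Section 3 deals with parametrized points. In Section 4 we construct $\Sigma$ and $\mu$ and compute the class of a fiber of $\mu$. The parity computation and the proofs of the two theorems are in Section 5.

Some questions are left open. We do not prove that these fourfolds are retract rational, or that they are dominated by $\PP^4$ with odd degree. When $d\equiv12\pmod{16}$ the map $\mu$ still exists, but our computation gives an even number and we obtain no conclusion.

\section{Two fibrations}
In Sections 2--4, we fix a GM fourfold $X$ as in Theorem \ref{thm retract}. Varieties are irreducible, and projective bundles parametrize lines.

\subsection{The lattice}
Let $U$ be the pull-back to $X$ of the tautological subbundle. Put $h=c_1(U^\vee)$ and $c=c_2(U^\vee)$. We recall from \cite{dim} that $\mathrm{Pic}(X)=\Z h$, that
\begin{equation}\label{eq chern}
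c_1(X)=2h,\qquad c_2(X)=3h^2+c,
\end{equation}
and that $c$ and $h^2-2c$ are orthogonal classes of square $2$ which generate the Schubert lattice. For $\eta\in\Hdg^4(X)$ we write $a(\eta)=c\cdot\eta$ and $m(\eta)=h^2\cdot\eta$. The Gram determinant of $c$, $h^2-2c$, $\eta$ is
$$
d(\eta)=4\eta^2-2a(\eta)^2-2\bigl(m(\eta)-2a(\eta)\bigr)^2.
$$

\begin{lem}\label{lem lattice}
(i) We have $a(\eta)\equiv m(\eta)\pmod2$ for all $\eta\in\Hdg^4(X)$.\\
(ii) There is a Hodge class $\eta$ with $a(\eta)$ odd.\\
(iii) Every such class satisfies $\eta^2\equiv2\pmod4$.
\end{lem}
\begin{proof}
Complete the two Schubert generators to a basis of $\Hdg^4(X)$ by a class $\eta_0$. Since $4$ divides $d(\eta_0)=d$, we have $a(\eta_0)\equiv m(\eta_0)\pmod 2$. This gives (i), because $a$ and $m$ are even on Schubert classes. By Wu's formula and \eqref{eq chern}, $\eta_0^2\equiv c_2(X)\cdot\eta_0$ is even. If $a(\eta_0)$ were even, then $8$ would divide $d$. This proves (ii). If $a(\eta)$ is odd, then the coefficient $n$ of $\eta_0$ in $\eta$ is odd. Hence $4\eta^2-4\equiv d(\eta)=n^2d\equiv4\pmod{16}$, which is (iii).
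\end{proof}

\subsection{Conics and quartic surfaces}
A GM fourfold is \textit{ordinary} if it is a quadric section of $\Gr(2,V)\cap\PP(W)$, where $\dim V=5$ and $W\subset\wedge^2V$ is a hyperplane. Such a fourfold $X$ comes with two projections
$$
\rho:\PP_X(U)\to\PP(V),\qquad \calX=\PP_X\bigl((V/U)^\vee\bigr)\to P=\PP(V^\vee).
$$
Let $\pi:\calX\to X$ be the bundle map. Its fiber over $x$ is a plane $P_x\subset P$. For $b\in P$, let $V_b\subset V$ be the corresponding hyperplane. The fiber of $\calX$ over $b$ is
$$
S_b=\{x\in X: U_x\subset V_b\},
$$
the zero scheme of the section $b$ of $U^\vee$. The spaces $\calW_b=W\cap\wedge^2V_b$ form a bundle $\calW$ of rank $5$ on $P$, and the surface $S_b$ is the base locus of a pencil of quadrics in $\PP(\calW_b)$. In particular $\calX\to P$ is flat.

To any GM fourfold $X$ one attaches a Lagrangian $A\subset\wedge^3V_6$, where $V_6$ is the space of quadrics containing $X$. The Pl\"ucker quadrics form a hyperplane of $V_6$, which is identified with $V$. Let $Y^{\geq j}\subset\PP(V_6^\vee)$ be the set of hyperplanes $V'$ with $\dim(A\cap\wedge^3V')\geq j$. Then $Y=Y^{\geq1}$ is an integral sextic.

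\begin{prop}[Debarre--Kuznetsov, O'Grady]\label{prop known}
(i) Each $y_0\in Y\setminus Y^{\geq2}$ is the Pl\"ucker hyperplane of an ordinary GM fourfold with Lagrangian $A$. This fourfold is birational to $X$, and its vanishing lattice is Hodge isometric to that of $X$.\\
(ii) For this fourfold, the pencil defining $S_b$ is parametrized by the line $\{V'\supset V_b\}$ through $y_0$. The quadric at $y\neq y_0$ has corank at least $j$ if and only if $y\in Y^{\geq j}$.\\
(iii) If this fourfold contains no plane, then one fiber of $\rho$ is a quadric surface and all others are plane conics. The double lines lie over a set of dimension at most $2$.\\
(iv) If $Y^{\geq3}=\emptyset$, then $Y$ is the quotient of a hyperk\"ahler fourfold by an antisymplectic involution.
\end{prop}

For (i), see \cite[\S3 and Corollary 4.16]{dk1} and \cite[Proposition 5.27]{dk2}. Statements (ii), (iii) and (iv) are in \cite[\S4]{dk3}, \cite[Proposition 4.5]{dk1} and \cite{ogrady} respectively.

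\begin{lem}\label{lem general}
After replacing $X$ by a birational GM fourfold which still satisfies the hypothesis of Theorem \ref{thm retract}, we may assume that $X$ is ordinary and that the following hold.\\
(i) Every $S_b$ lies on a smooth quadric of $\PP(\calW_b)$.\\
(ii) There is no plane in $X$. Every $S_b$ is integral and is not a cone.\\
(iii) For every $x\in X$, the map $\rho$ is smooth at $(x,v)$ for general $v\in\PP(U_x)$.\\
(iv) A general $x\in X$ is a smooth point of every $S_b$ which contains it.
\end{lem}
\begin{proof}
The fourfolds of Proposition \ref{prop known}(i) have the same transcendental lattice as $X$. As $\HH^4$ is unimodular, they satisfy our hypothesis. A surface of the form $\PP^3\cap\Gr(2,V_b)$, with $\PP^3\subset\PP(\wedge^2V_b)$, has $a=1$ and $m=2$. By Lemma \ref{lem lattice}, none of these fourfolds contains such a surface. A quadric of corank at least $3$ in $\PP^4$ contains a $\PP^3$, so $Y^{\geq3}=\emptyset$. The square of the symplectic form then descends to a nonzero holomorphic $4$-form on a resolution of $Y$. Hence $Y$ is not uniruled, and we can choose $y_0$ on no line of $Y$. This gives (i).

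A plane in $X$ would lie in some $S_b$, and a smooth quadric threefold contains no plane. If $S_b$ were not integral, it would therefore contain an irreducible quadric surface. This surface has the form $\PP^3\cap\Gr(2,V_b)$, which we have excluded. If $S_b$ were a cone, every quadric of the pencil would be singular at the vertex. This proves (ii).

Let $N_x\subset U_x\otimes(V/U_x)^\vee$ be the conormal space of $X$ in $\Gr(2,V)$. It has dimension $2$. The map $\rho$ is critical at $(x,v)$ if and only if $v\otimes b\in N_x$ for some $b\in P_x$. Likewise $S_b$ is singular at $x$ if and only if $v\otimes b\in N_x$ for some $v\in\PP(U_x)$. If (iii) fails, then $\PP(N_x)$ is a line on the Segre variety along which $v$ varies, so $N_x=U_x\otimes b$ for some $b$. Then $T_xS_b$ has dimension $4$, contrary to (i). Finally, the critical locus of $\rho$ has dimension at most $3$ by Proposition \ref{prop known}(iii). It does not dominate $X$, which proves (iv).
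\end{proof}

From now on, $X$ has the properties of Lemma \ref{lem general}.

\section{Parametrized points}
In this section, $L$ denotes an arbitrary field containing $\C$.

\begin{defn}
Let $Z$ be a smooth complex variety. A point $z\in Z(L)$ is \textit{parametrized} if there are a smooth rational complex variety $M$ and a morphism $f:M\to Z$ with $z\in f(M(L))$. It is \textit{smoothly parametrized} if $f$ can be chosen smooth.
\end{defn}

By shrinking $M$, we see that it is enough for $f$ to be smooth at the given point.

\begin{lem}\label{lem formal}
Let $g:Z'\to Z$ be a dominant morphism of smooth varieties and let $z'\in Z'(L)$.\\
(i) If $g$ is smooth and $z'$ is smoothly parametrized, then so is $g(z')$.\\
(ii) If $\C(Z')$ is purely transcendental over $\C(Z)$ and $g(z')$ is smoothly parametrized, then so is $z'$.\\
(iii) Let $z\in X^{[2]}(L)$. If every point in the support of $z\subset X_L$ is smoothly parametrized over its residue field, then $z$ is smoothly parametrized.
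\end{lem}
\begin{proof}
Statement (i) is clear. For (ii), let $M\to Z$ be a smooth parametrization of $g(z')$. The scheme $M\times_ZZ'$ is smooth over $Z'$, so all its components dominate $Z$. The generic fiber of $g$ is geometrically integral and rational. Hence $M\times_ZZ'$ is irreducible and rational. It has an $L$-point over $z'$.

In (iii), if $z$ consists of two $L$-points, we take the product of their parametrizations and use that $X\times X\dashrightarrow X^{[2]}$ is \'etale off the diagonal. Otherwise $z$ is the spectrum of a quadratic extension of $L$ or of $L[\epsilon]/(\epsilon^2)$. Let $M\to X$ be a smooth parametrization of its support, with $M$ affine. By smoothness, $z$ lifts to a subscheme of $M_L$. On the open subset of $M^{[2]}$ of subschemes which embed in $X$, the map to $X^{[2]}$ is smooth by the infinitesimal criterion. Moreover $M^{[2]}$ is rational \cite{mattuck}.
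\end{proof}

The next argument moves points along conics, in the spirit of Gromov's sprays. Compare \cite{elliptic} for sprays on GM fourfolds.

\begin{prop}\label{prop smooth}
Every parametrized point of $X$ is smoothly parametrized.
\end{prop}
\begin{proof}
Let $C\subset\PP_X(U)$ be the smooth locus of $\rho$ and put $\Gamma=C\times_{\PP(V)}C$. The two projections $p_1,p_2:\Gamma\to X$ are smooth. For any $x\in X(L)$, the fiber $p_1^{-1}(x)$ is nonempty and smooth over the line $\PP(U_x)$, by Lemma \ref{lem general}(iii). Over the generic point of this line, it is the smooth locus of a conic with the smooth rational point $x$. Hence every component of $p_1^{-1}(x)$ is rational over $L$. For generic $x$ there is only one component. By symmetry and Lemma \ref{lem formal}, if one end of a point of $\Gamma(L)$ is smoothly parametrized, then so is the other.

Let $\Gamma_n=\Gamma\times_X\cdots\times_X\Gamma$ be the variety of chains of length $n$, and let $\Gamma_n(x)$ be the scheme of chains starting at $x\in X(L)$. By induction, the components of $\Gamma_n(x)$ are rational over $L$.

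\textbf{Claim}: for some $n$, the end point map $\Gamma_n(x)\to X_L$ is dominant.

Among the closures of the images of all components of all $\Gamma_n(x)$, let $G$ have maximal dimension $r$. We prolong a general chain ending at $y\in G$ by choosing a general $v\in\PP(U_y)$ and moving in the component through $y$ of the conic $\rho^{-1}(v)$. The new end points sweep out a variety containing $G$, which must be $G$. Thus $\PP_G(U)\to\PP(V)$ has fibers of positive dimension. Its image has dimension at most $r$, and it contains the $r$-dimensional family of lines parametrized by $G$. This is impossible for $r\leq1$. For $r=2$ the image is a plane, so $G$ is a plane, which is excluded. For $r=3$, the divisor $G$ is a positive multiple of $h$. It meets every fiber of $\rho$, so the image is all of $\PP(V)$, a contradiction. Hence $r=4$, and the claim is proved.

Now let $M\to X$ parametrize $x$. The scheme $M\times_X\Gamma_n$ is smooth over $M$, and its components are rational by what we said above, applied to the generic point of $M$. The $L$-points of $\Gamma_n(x)$ are dense. By the claim and generic smoothness, one of them gives an $L$-point of $M\times_X\Gamma_n$ at which the end point map is smooth. The end of this chain is smoothly parametrized. Going back along the chain, we conclude that $x$ is smoothly parametrized.
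\end{proof}

\section{The secant map}
\subsection{A section and a rational surface}
The integral Hodge conjecture holds in degree $4$ for GM fourfolds, by Perry \cite{perry}. By Lemma \ref{lem lattice}(ii), there is therefore a $2$-cycle on $X$ whose intersection number with $[S_b]=c$ is odd. So the generic fiber of $\calX\to P$ has a zero-cycle of odd degree. It is a quartic del Pezzo surface. Such a surface with a zero-cycle of odd degree has a rational point \cite{coray,brumer}, and is then unirational over its base field \cite[Proposition 2.3]{css}.

Composing such a parametrization with affine linear functions on $P$, we get rational sections with general first order jet at a general point. We may thus fix a rational section $s:P\dashrightarrow\calX$ with the following properties:
\begin{itemize}
\item the map $\pi\circ s$ is generically finite, of some degree $\alpha$;
\item for general $b$, the point $s(b)$ lies on no line of $S_b$.
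\end{itemize}
Let $\bar P\subset\calX$ be the closure of the image of $s$. We write its points as pairs $(b,w)$ with $w\in S_b$. Let $\Pi\subset P$ be a general plane and let $\Sigma\subset X$ be the closure of $\pi(s(\Pi))$.

\begin{lem}\label{lem surface}
The map $\Pi\dashrightarrow\Sigma$ is birational. For every field $L\supset\C$, every point of $\Sigma(L)$ is smoothly parametrized as a point of $X$.
\end{lem}
\begin{proof}
Consider the lines of $P$ which join two distinct points of the domain of $s$ having the same image $y\in X$. The fiber over $y$ lies in the plane $P_y$. For $j=1,2$, the points $y$ with fiber of dimension $j$ form a set of dimension at most $3-j$. So the fibers of dimension at most $1$ contribute a family of lines of dimension at most $4$, and those of dimension $2$ contribute a family of dimension at most $1+2$. The lines in a given plane have codimension $4$ in $\Gr(2,5)$. Hence $\Pi$ contains only finitely many of our lines. It also meets the indeterminacy locus of $s$ in a finite set. Away from these lines and points, $\Pi\to X$ is an injective morphism. This proves the first statement.

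By Proposition \ref{prop smooth}, it remains to show that each scheme point of $\Sigma$ is parametrized over its residue field. This is clear for the generic point, for closed points and for generic points of rational curves. Resolve $\Pi\dashrightarrow\Sigma$ by blowing up points. An irrational curve in $\Sigma$ is dominated by a curve which is neither exceptional nor a line. By injectivity, this curve of $\Pi$ maps birationally onto it. So its generic point is parametrized by an open subset of $\Pi$.
\end{proof}

Let $\zeta$ be the hyperplane class of $P$. We put
$$
a=a(\Sigma),\qquad m=m(\Sigma)=\zeta^2h^2\cdot[\bar P],\qquad k=\zeta^3h\cdot[\bar P].
$$

\begin{lem}\label{lem odd}
The integers $a$, $m$ and $k$ are odd, and $\Sigma^2\equiv2\pmod4$.
\end{lem}
\begin{proof}
By the projective bundle formula, $[\bar P]=\pi^*\eta+\beta h\zeta+\alpha\zeta^2$ with $\eta\in\Hdg^4(X)$ and $\beta\in\Z$. We have $\pi_*\zeta^{2+i}=c_i(U^\vee)$. Hence
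$$
1=\zeta^4\cdot[\bar P]=a(\eta),\qquad k=m(\eta)+4\beta,\qquad [\Sigma]=\pi_*(\zeta^2\cdot[\bar P])=\eta+\beta h^2+\alpha c.
$$
In particular $a=1+4\beta+2\alpha$. We conclude by applying Lemma \ref{lem lattice} to $\eta$ and $[\Sigma]$.
\end{proof}

\subsection{The class of a fiber}
A general pair $\{y,y'\}\in X^{[2]}$ lies on a unique $S_b$, given by $V_b=U_y+U_{y'}$. The plane through $y$, $y'$ and $s(b)$ meets $S_b$ in a fourth point, which we call $\mu(y,y')$. Thus $X^{[2]}$ is birational to the variety of triples consisting of $x\in X$, $b\in P_x$ and a plane in $\PP(\calW_b)$ through $x$ and $s(b)$. In these terms $\mu$ is the first projection. It is dominant with irreducible general fiber. Let $R_x\subset X^{[2]}$ be the closure of the fiber over a general point $x$.

Let $\bar P_x\subset\bar P$ be the inverse image of $P_x$. It is a general fiber of $\calX\times_P\bar P\to X$, and $\calX\times_P\bar P$ is integral by flatness. Hence $\bar P_x$ is an integral surface, birational to $P_x$, of class $\zeta^2\cdot[\bar P]$. On it we have
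\begin{equation}\label{eq numbers}
\zeta^2=1,\qquad\zeta h=k,\qquad h^2=m.
\end{equation}
Let $D_x$ be the push-forward to $X^{[2]}$ of the fourfold of triples $(b,w,z)$ with $(b,w)\in\bar P_x$ and $w\in z\subset S_b$. Write
$$
u_i=c_i\bigl((U^\vee)^{[2]}\bigr),\qquad l_i=c_i\bigl(\calO_X(1)^{[2]}\bigr)
$$
for the Chern classes of the tautological bundles on $X^{[2]}$.

\begin{prop}\label{prop fiber}
For general $x$, we have in $\HH^8(X^{[2]},\Z)$
$$
[R_x]=u_2(l_1^2-l_2)+(k-3)u_3l_1+(5-3k+m-\alpha)u_4-D_x-D'_x,
$$
where $D'_x$ is a cycle supported on the locus of subschemes which contain $x$.
\end{prop}
\begin{proof}
Let $Z\subset\bar P_x\times X^{[2]}$ be defined by $z\subset S_b$. It is the zero scheme of a section of $(U^\vee)^{[2]}\otimes\calO(\zeta)$. By Lemma \ref{lem general}, each $S_b$ is integral of embedding dimension at most $3$. So its nonreduced subschemes of length two form a set of dimension at most $3$. As $S_b^{[2]}$ is the zero scheme of a section of a bundle of rank $4$, it is irreducible of dimension $4$. Hence $Z$ is irreducible and generically reduced of dimension $6$, with class $u_4+u_3\zeta+u_2\zeta^2$.

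On $Z$, the span of $z$ gives a subbundle $(\calO_X(1)^{[2]})^\vee\subset\calW$. Let $E$ be the quotient, which has rank $3$. The points $x$ and $w$ define a map $\calO\oplus\calO(-h)\to E$. Let $\Delta\subset Z$ be the locus where it has rank at most $1$. We study the fibers of $\Delta\to\bar P_x$.

\textit{Case 1: $w=x$.} There are $\alpha$ such points $(b,w)$. The fiber is $S_b^{[2]}$, of class $u_4$.

\textit{Case 2: $w\neq x$ and the line $\overline{xw}$ lies in $S_b$.} The fiber consists of those $z$ whose line meets $\overline{xw}$. It is a proper subset of $S_b^{[2]}$, because $S_b$ is not a plane. So it has dimension at most $3$. The union of the lines of $S_b$ through $w$ is empty for general $(b,w)\in\bar P$. It has dimension at most $1$ for all $(b,w)$, since $S_b$ is not a cone. Thus the triples $(b,w,x)$ in Case 2 form a set of dimension at most $4$. For general $x$ this case occurs at finitely many points of $\bar P_x$.

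\textit{Case 3: $w\neq x$ and $\overline{xw}\not\subset S_b$.} The scheme $\overline{xw}\cap S_b$ consists of the two reduced points $x$ and $w$. We claim that the projection $S_b\dashrightarrow\PP^2$ from $\overline{xw}$ is generically finite. Otherwise $S_b$ is covered by curves in planes through $\overline{xw}$. These are lines or conics, and they are not lines because $S_b$ is not a cone. So they are conics through $x$ and $w$. By Lemma \ref{lem general}(iv), $x$ is a smooth point of $S_b$. All these conics then lie in the span of $w$ and the tangent plane at $x$. This is absurd, since $S_b$ spans $\PP^4$. It follows that the fiber of $\Delta$ has dimension at most $2$.

For general $(b,w)\in\bar P_x$, the surface $S_b$ is smooth, $w$ lies on none of its lines, and $x$ is a general point of it. No line passes through $x$ or $w$ and no conic passes through both. So the projection has degree $2$ and contracts no curve. The fiber of $\Delta$ then has three components of dimension $2$: the fibers of the projection, the pairs containing $w$, and the pairs containing $x$.

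We conclude that $\Delta$ has the expected dimension $4$. Its components are the $\alpha$ fibers of Case 1 and three components which give $R_x$, $D_x$ and $D'_x$. At a general point of a component other than the last, three of the four points involved span a plane which is transversal to $S_b$, and the equations of $\Delta$ say that the remaining point lies in this plane. Moreover $\bar P\to X$ is \'etale over $x$. So these components have multiplicity one.

By the Porteous formula \cite[Theorem 14.4]{fulton}, the class of $\Delta$ in $Z$ is $c_2(E)+c_1(E)h+h^2$. The exact sequence $0\to\calW\to\Omega^2_P(2)\to\calO_P\to0$ gives $c(\calW)=1-3\zeta+5\zeta^2-\cdots$. Hence this class equals
$$
(l_1^2-l_2)+l_1(h-3\zeta)+(5\zeta^2-3\zeta h+h^2).
$$
We multiply by the class of $Z$ and push forward to $X^{[2]}$, using \eqref{eq numbers}. Subtracting $\alpha u_4+D_x+D'_x$ gives the formula.
\end{proof}

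\section{The parity of the number of secants}
We keep the notation of Section 4. Let $T\subset X^{[2]}$ be the closure of the set of pairs of distinct points of $\Sigma$.

\begin{prop}\label{prop parity}
If $\alpha$ is even, then the intersection number $R_x\cdot T$ is odd.
\end{prop}
\begin{proof}
Let $q:\widetilde{X\times X}\to X^{[2]}$ be the double cover by the blow-up of the diagonal, and let $e$ be the class of the exceptional divisor. Then $q^*[T]=[B]$, where $B$ is the blow-up of $\Sigma\times\Sigma$ along its diagonal. The surface $\Sigma$ may be singular, so we use the Segre class
$$
s(\Sigma,\Sigma\times\Sigma)=[\Sigma]+s_1+s_0,\qquad s_i\in\CH_i(\Sigma).
$$
By \cite[Corollary 4.2.2]{fulton}, the classes $e$, $e^2$, $e^3$, $e^4$ on $B$ push forward to $0$, $-[\Sigma]$, $s_1$, $-s_0$ on $\Sigma$. Put $\kappa=h\cdot s_1\in\Z$. The definition of the intersection product \cite[Proposition 6.1]{fulton}, together with \eqref{eq chern}, gives
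\begin{equation}\label{eq self}
\Sigma^2=3m+a+2\kappa+\deg s_0.
\end{equation}

We mark pull-backs from the two factors by $'$ and $''$. For every bundle $F$ on $X$ there is an exact sequence $0\to F''(-e)\to q^*F^{[2]}\to F'\to0$. Writing $he$ for $h'e=h''e$, we obtain
\begin{align*}
q^*u_4&=c'(c''-he+e^2),\\
q^*u_2&=(c'+h'h''+c'')-3he+e^2,\\
q^*(l_1^2-l_2)&=(h'^2+h'h''+h''^2)-3he+e^2.
\end{align*}
It follows that $2\,u_4\cdot T=a^2-a$. Using \eqref{eq self}, we also get
\begin{align*}
2\,u_2(l_1^2-l_2)\cdot T&=(m^2+2am)-(2a+13m)-6\kappa-\deg s_0\\
&=m^2+2am-a-10m-4\kappa-\Sigma^2.
\end{align*}
Since $a$ and $m$ are odd, these formulas give
\begin{equation}\label{eq mod2}
u_4\cdot T\equiv\frac{a-1}2,\qquad u_2(l_1^2-l_2)\cdot T\equiv\frac{a-1}2+\frac{\Sigma^2}2\pmod 2.
\end{equation}

We have $D'_x\cdot T=0$, since $x\notin\Sigma$. To compute $D_x\cdot T$, form the fiber product $\bar P_x\times_X\widetilde{X\times X}$ over the first factor. On it, the section $b$ of $(U^\vee)''(\zeta)$ vanishes along $e$. The cycle $D_x$ is the push-forward of the zero cycle of the resulting section of $(U^\vee)''(\zeta-e)$. As $\pi_*[\bar P_x]=[\Sigma]$, we have
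$$
D_x=q_*\bigl([\Sigma]'(c''-he+e^2)+\cdots\bigr).
$$
Each omitted term has a factor pulled back from a class of codimension at least $3$ on the first copy of $X$, so it vanishes on $B$. Thus $D_x\cdot T=(a-1)\Sigma^2$, which is even.

By Lemma \ref{lem odd}, $k-3$ is even. Since $\alpha$ is even, $5-3k+m-\alpha$ is odd. Proposition \ref{prop fiber} and \eqref{eq mod2} now give
$$
R_x\cdot T\equiv\frac{\Sigma^2}2\pmod2,
$$
and this is odd by Lemma \ref{lem odd}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm retract}]
The statement is birational, so we may assume that $X$ is as in Lemma \ref{lem general}. There is a dominant rational map $\PP^4\dashrightarrow X$ of degree $2$, by \cite[Proposition 3.1]{dim}. This settles the odd primes. Let $p=2$. If $\alpha$ is odd, we use the map $\pi\circ s$.

Assume that $\alpha$ is even. Let $g:\tilde Z\to X^{[2]}$ be a birational morphism from a smooth projective variety such that $\tilde\mu=\mu\circ g$ is a morphism. The refined pull-back $g^![T]$ is represented by a $4$-cycle on $g^{-1}(T)$. By the projection formula, its degree over $X$ is
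$$
T\cdot g_*[\tilde\mu^{-1}(x)]=T\cdot R_x.
$$
This is odd by Proposition \ref{prop parity}. So there is a fourfold $T'\subset g^{-1}(T)$ which has odd degree over $X$. Let $L=\C(T')$ and let $t\in\tilde Z(L)$ be the generic point of $T'$.

The subscheme $g(t)\subset X_L$ is supported on $\Sigma_L$. By Lemma \ref{lem surface} and Lemma \ref{lem formal}(iii), it is a smoothly parametrized point of $X^{[2]}$. By Lemma \ref{lem formal}(ii), $t$ is smoothly parametrized. Hence $\tilde\mu(t)$ is parametrized, and it is smoothly parametrized by Proposition \ref{prop smooth}. But $\tilde\mu(t)$ is the generic point of $X$, viewed over the extension $L$ of $\C(X)$ of odd degree. This is the condition of Definition \ref{defn retract}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm diagonal}]
Assume first that $\Hdg^4(X)$ has rank three. Let $K=\C(X)$, let $\delta\in X(K)$ be the generic point and fix $x_0\in X(\C)$. Let $p$ be a prime. By Theorem \ref{thm retract} and resolution of singularities, there are a smooth projective rational variety $M$, a surjective morphism $M\to X$ and an extension $L/K$ of degree prime to $p$ such that $\delta_L$ lifts to $M(L)$. Since $\CH_0(M_L)=\Z$, we have $\delta_L=x_0$ in $\CH_0(X_L)$. Pushing forward, we get $[L:K](\delta-x_0)=0$ in $\CH_0(X_K)$. As $p$ is arbitrary, $\delta=x_0$ in $\CH_0(X_K)$. By the localization sequence, this is a decomposition of the diagonal.

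Now let $X$ be any GM fourfold of discriminant $d\equiv4\pmod{16}$. The local period map is a submersion \cite[Theorem 4.4]{dim}, and Hodge loci are algebraic. Hence $X$ is a fiber of a smooth projective family over an irreducible base whose very general fiber has a Hodge lattice of rank three and discriminant $d$. The existence of a Chow decomposition of the diagonal passes from the very general fiber of such a family to every fiber \cite[Theorem 2.1]{voisin2}.
\end{proof}

\end{document}
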